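# Cutoff for the random walks on quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Hsiao showed that a positive endomorphism of the algebra of quasisymmetric functions defines a random walk on permutations and a lumped walk on descent sets. We prove that both walks have total variation cutoff for every nondegenerate positive endomorphism. For the walk on permutations the window is $O(\log\log n)$, and it is bounded when the associated shuffle has finitely many piles. For biased riffle shuffles this improves the known window from $o(\log n)$ to $O(1)$. We find the mixing time of the descent walk up to an additive constant. We also find the leading constant for a class of shuffles with reversed piles, which answers a question of Tripathi.

## 1. Introduction

### The walks

Let $\Phi$ be a graded Hopf endomorphism of the real quasisymmetric functions, with character $\chi(G)=\Phi(G)(1,0,0,\dots)$. Write $M_\alpha$ and $F_\alpha$ for the monomial and fundamental bases. Call $\Phi$ *positive* if $\chi(F_\alpha)\ge0$ for all $\alpha$ and $\chi(M_1)>0$. We rescale so that $\chi(M_1)=1$.

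Let $D(\sigma)$ be the descent composition of $\sigma\in S_n$. The main theorem of Hersh and Hsiao [HH, Theorem 3.1] says that $\mu_n(\sigma)=\chi(F_{D(\sigma)})$ is a probability measure, and that the walk $K_n(\pi,\sigma^{-1}\pi)=\mu_n(\sigma)$ lumps by descent sets to the chain $\bar K_n$ defined by
$$\Phi(F_\alpha)=\sum_\beta \bar K_n(\alpha,\beta)F_\beta .$$
They identify the stationary laws as the uniform law $u_n$ and its image $\bar u_n$. They leave the rates of convergence open [HH, §6].

Positive endomorphisms have a concrete description. An *oriented paintbox* $\omega$ is a finite or countable family of disjoint open intervals $I_a\subset(0,1)$, with lengths $p_a$ and signs $o_a=\pm1$. The *label* of a point is the interval containing it, or the point itself if there is no such interval. Labels are ordered from left to right.

Give the cards $1,\dots,n$ the labels of independent uniform points and sort them by label. The cards with label $I_a$ form a *pile*, which is listed increasingly if $o_a=1$ and decreasingly otherwise. Gnedin and Olshanski [GO], using a theorem of Jacka and Warren, proved that these sorting laws are exactly the sequences $(\mu_n)$ above.

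Put
$$p_*=\max_a p_a,\quad \kappa=\sum_a p_a^2,\quad \lambda_2=\sum_a o_ap_a^2,\quad \lambda_3=\sum_a p_a^3,\quad \rho=\max(|\lambda_2|,\lambda_3).$$
We always assume $0<p_*<1$. This excludes only the identity, the reversal, and the walk that is uniform after one step. Define
$$d_n(k)=\|\mu_n^{*k}-u_n\|_{TV},\qquad \bar d_n(k)=\max_\alpha\|\bar K_n^k(\alpha,\cdot)-\bar u_n\|_{TV}.$$
Let $t_n(\varepsilon)$ and $\bar t_n(\varepsilon)$ be the first times at which these distances are at most $\varepsilon$. *Cutoff* means that $t_n(\varepsilon)/t_n(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

When $\omega$ is finite and $\sum p_a=1$, put $\phi(s)=\sum p_a^s$. For $s>1$ define $\theta(s)$ by $\phi(\theta(s))=\phi(s)^2$, and set
$$\Gamma(s)=\frac{2s-1+\theta(s)}{4\log(1/\phi(s))},\qquad \Gamma_*=\frac1{\log(1/p_*)}.$$

### Previous results

* For $a$ equal increasing piles, Bayer and Diaconis [BD] proved $t_n(\varepsilon)=\frac32\log_an+O(1)$.
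* For finitely many increasing piles with $\sum p_a=1$, Sellke [S] proved Lalley's conjecture [L] that $t_n(\varepsilon)\sim\max(\Gamma(2),\Gamma_*)\log n$. Sellke, Shi and Wang [SSW] extended this to general laws for the cut sizes. These theorems give a window $o(\log n)$.
* For symmetric shelf shuffles [DFH], which have equal piles of alternating sign, Chen and Ottolini [CO] proved cutoff with a bounded window.
* Tripathi [T] treated one pass through an asymmetric shelf shuffler with many shelves. He asked how many repetitions of the asymmetric one-shelf shuffle are needed to mix [T, §1.2].
* For the descent chain with increasing piles, Athanasiadis and Diaconis [AD] give $\bar d_n(k)\le(n-1)\kappa^k$. For $a$ equal increasing piles, Diaconis and Fulman [DF] showed that the *number* of descents mixes in about $\frac12\log_an$ steps.

### New results

**Theorem 1 (cutoff for every positive endomorphism).** There is an absolute constant $C$ such that, for every positive $\Phi$, all $n\ge2$ and all integers $j,k\ge0$,
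$$d_n(k+2j)\le C\kappa^{j/2}\log\frac{5n}{1-d_n(k)}. \tag{1}$$
If $\omega$ has finitely many intervals, then
$$d_n(k+2j)\le C_\omega\kappa^{j/2}\log\frac{e}{1-d_n(k)}. \tag{2}$$
Consequently, for fixed $\varepsilon\in(0,1/2)$:

1. For fixed $\Phi$, we have $t_n(\varepsilon)\asymp\log n$ and $t_n(\varepsilon)-t_n(1-\varepsilon)=O(\log\log n)$.
2. For fixed finite $\omega$, we have $t_n(\varepsilon)-t_n(1-\varepsilon)=O(1)$.
3. If $\Phi$ depends on $n$ in any way, cutoff holds whenever $t_n(1/2)\to\infty$.

**Theorem 2 (the descent walk).** Fix a positive $\Phi$. Let $b=1$ if $\lambda_2=\lambda_3$ and $\chi(M_{12})\ne0$, and let $b=0$ otherwise. For every $\varepsilon\in(0,1)$,
$$\bar t_n(\varepsilon)=\frac{\log n+2b\log\log n}{2\log(1/\rho)}+O(1).$$

**Theorem 3 (location of the cutoff).** Let $\omega$ be finite with $\sum p_a=1$, and define $s\in[2,3]$ by $\phi(s)=\rho$. Fix $\varepsilon\in(0,1)$.

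* **(a)** $t_n(\varepsilon)\le(\max(\Gamma(s),\Gamma_*)+o(1))\log n$.
* **(b)** If $|\lambda_2|\le\lambda_3$, then $t_n(\varepsilon)\sim\max(\Gamma(3),\Gamma_*)\log n$.
* **(c)** For two piles of opposite signs and arbitrary lengths $p$ and $q=1-p$,
$$\frac{t_n(\varepsilon)}{\log n}\to\max\left\{\frac{5+\theta}{-4\log(p^3+q^3)},\ \frac1{-\log\max(p,q)}\right\},\quad\text{where } p^\theta+q^\theta=(p^3+q^3)^2.$$

Part (c) answers Tripathi's question. With $p=1/r$ it also covers the face-up face-down shuffles given by Ehrenborg's endomorphisms $\vartheta_r$, $r>1$, in [HH, §8].

We do not determine the leading constant of $t_n$ for every paintbox. The proof of Theorem 1 does not need it.

## 2. Preliminaries

### Iterating a paintbox

Move a point of $I_a$ by the affine bijection $I_a\to(0,1)$ of orientation $o_a$. Move any other point to a fresh uniform position. If the starting point is uniform, its new position is uniform and independent of its old label.

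For a word $w=a_1\cdots a_k$, the points that visit $I_{a_1},\dots,I_{a_k}$ in turn form an interval $I_w$, called a *cell*. It has length $p_w=\prod p_{a_i}$ and sign $o_w=\prod o_{a_i}$. The cells with $|w|=k$ form a paintbox $\omega^k$, and $k$ moves for $\omega$ are one move for $\omega^k$.

Move $n$ independent uniform points, and let $R_t\in S_n$ be their rank vector at time $t$. Name the points by their ranks at time $t+1$. Sorting them by their time-$t$ labels gives $R_{t+1}R_t^{-1}$. These labels are i.i.d. and independent of all later positions. Hence $R_k,R_{k-1},\dots,R_0$ is a stationary trajectory of $K_n$. This gives the following facts.

**(F1)** The measure $\mu_{n,k}=\mu_n^{*k}$ is the sorting law of $\omega^k$. Its density $f_{n,k}=n!\,\mu_{n,k}$ depends only on the descent set. The relative order of any fixed $m$ cards has law $\mu_{m,k}$. The uniform law is the sorting law of the empty paintbox.

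**(F2)** To run $K_n^j$ from $\pi$, give the *positions* independent labels from $\omega^j$. In the new permutation, two entries with different labels compare as their labels do. Two entries with the same label compare as in $\pi$ if its sign is positive, and oppositely otherwise. Also $f_{n,k+j}=K_n^jf_{n,k}$.

**(F3)** Take either all cells with words of a given length $j\le k$, or a finite partition of $(0,1)$, up to endpoints, into cells with words of length at most $k$. Under $\mu_{n,k}$, condition on the cards' labels for this coarser paintbox. The resulting piles are ordered independently. A pile of $m$ cards in $I_w$ has law $\mu_{m,k-|w|}$, read backwards if $o_w=-1$.

### Standard tools

We identify a function on $S_n$ with a function of $Y\in[0,1]^n$ through the relative order of the coordinates. Its integrals and norms refer to the uniform measure.

The Hellinger distance is defined by $H^2(\mu,\nu)=\sum(\sqrt\mu-\sqrt\nu)^2\le2$. It is a metric and dominates total variation. Its square is jointly convex, subadditive over products, and at most the relative entropy $\operatorname{KL}(\nu\|\mu)$. Write $h_n(k)=H^2(\mu_{n,k},u_n)$, with $h_0=h_1=0$. By (F3),
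$$h_n(k+j)\le\sum_{|w|=j}\mathbb E\,h_{n_w}(k),\qquad n_w\sim\operatorname{Bin}(n,p_w). \tag{3}$$

A square-integrable function $g$ of independent variables $Z_i$ has an orthogonal *Hoeffding decomposition* $g=\sum_Ag_A$, with $\mathbb E[g\mid Z_S]=\sum_{A\subset S}g_A$.

We need two elementary bounds:
$$d_n(k)\le n^2\kappa^k,\qquad\quad np_*^k\le8\log\frac{5n}{1-d_n(k)}. \tag{4}$$
The first holds because, in the absence of ties, sorting the labels is the same as sorting the underlying uniform points.

For the second, put $\Lambda=np_*^k$ and $\ell=\lceil\Lambda/2\rceil$. By Chernoff's bound, a largest cell produces a monotone run of length $\ell$ with probability at least $1-e^{-\Lambda/8}$. A uniform permutation has such a run with probability at most $2n/\ell!\le4ne^{-\Lambda/8}$. Thus $1-d_n(k)\le5ne^{-\Lambda/8}$.

## 3. Proof of Theorem 1

We first show that if a deck is slightly mixed, then a deck smaller by a constant factor is well mixed. For still smaller decks we split the density into a bounded part and a very rare singular part. Further shuffles contract the bounded part, and (3) brings us back to the original deck.

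**Lemma 4.** For $1\le m\le n$,
$$h_m(k)\le\frac{8m}{n}\log\frac1{1-d_n(k)}.$$

*Proof.* Put $t=-\log(1-d_n(k))$. Then $\nu=e^t\min(\mu_{n,k},u_n)$ is a probability measure. Reweight the product law of the $n$ labels by $\nu(\sigma)/\mu_{n,k}(\sigma)\le e^t$, where $\sigma$ is the sorted deck. The new law has relative entropy at most $t$, and under it $\sigma$ has law $\nu$.

Choose $r=\lfloor n/m\rfloor$ disjoint sets of $m$ cards. Let $\nu_1,\dots,\nu_r$ be the laws of their relative orders under $\nu$. Relative entropy with respect to a product measure is superadditive, and it decreases under maps. Hence $\sum_i\operatorname{KL}(\nu_i\|\mu_{m,k})\le t$. The same argument for the empty paintbox gives $\sum_i\operatorname{KL}(\nu_i\|u_m)\le t$. So, for some $i$,
$$h_m(k)\le2\operatorname{KL}(\nu_i\|\mu_{m,k})+2\operatorname{KL}(\nu_i\|u_m)\le4t/r\le 8tm/n.\qquad\square$$

Fix $\eta=1/200$, and let $0<c\le1$. Call a paintbox *$(N,c)$-regular* if almost every label lies in an interval $J$ of labels such that

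* $\mathbb P(J)\ge c\eta/N$, and
* either $J$ consists of a single label, or $\mathbb P(J)\le\eta/N$.

**Lemma 5.** (a) If $Np_*^k\le\eta/4$, then $\omega^k$ is $(N,1/2)$-regular.

(b) If $\omega$ is finite, there is $c>0$ such that $\omega^k$ is $(N,c)$-regular for all $N$ and $k$.

*Proof.* (a) Take an interval of length $\eta/(2N)$ containing the given point, and add the cells of $\omega^k$ that meet it. This adds length at most $\eta/(2N)$.

(b) Let $c$ be the least length among the intervals $I_a$ and the nondegenerate intervals of their complement. Successive subdivision places almost every point in a nested sequence of intervals, each at least $c$ times as long as its predecessor. The sequence starts at $(0,1)$. It ends at a cell of $\omega^k$ or at an interval meeting no such cell.

If some term has length at most $\eta/N$, take the first such term. Otherwise take the last term if it is a cell, and a subinterval of length $\eta/N$ if it is not. $\square$

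The next lemma says that fixing one label cannot make an unlikely event about the descent set likely. Its role is similar to the exclusion of local causes in Friedgut's work on sharp thresholds [F]. Put $\varepsilon_0=c\eta^2/512$.

**Lemma 6.** Let $N\ge12$. Sort $N$ cards using labels $W_1,\dots,W_N$ from an $(N,c)$-regular paintbox. Let $F\in[0,1]$ be a function of the descent set, with $\mathbb EF\le\varepsilon_0$. Then, for $N/3\le i\le2N/3$ and almost every label $w$,
$$G(i,w):=\mathbb E[F\mid W_i=w]\le1/8.$$

*Proof.* Choose $J\ni w$ as in the definition, and put $L=\min(\eta N,\eta/\mathbb P(J))$. We claim that
$$G(i,w)\le G(i',w')+9\eta\qquad(i\le i'\le i+L,\ w'\in J). \tag{5}$$

Sort $N-1$ *ordinary* cards, numbered $1,\dots,N-1$. Then insert an extra card, either with number $i-\frac12$ and label $w$, or with number $i'-\frac12$ and label $w'$. This couples the two conditional laws. Call the ordinary cards $i,\dots,i'-1$ *intermediate*. There are at most $L$ of them, and their numbers lie in $[N/3,3N/4]$.

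If $J$ is a single label, discard the event that an intermediate card has that label. Otherwise discard the event that any ordinary card has its label in $J$. In either case the discarded probability is at most $\eta$.

Let $V_-$ be the last ordinary card in the deck with label below $J$, and $V_+$ the first with label above $J$, when they exist. Given the multiset of labels, each is the maximum or minimum of a uniform subset of $[N-1]$ of fixed size. Its probability mass function is therefore monotone. So for an intermediate card $v$,
$$\mathbb P(V_\pm=v)\le\max\{1/v,\,1/(N-v)\}\le4/N.$$
Discard the event that $V_-$ or $V_+$ is intermediate. It has probability at most $8\eta$.

On the remaining event, the extra card occupies the same position in both decks, and neither of its neighbours is intermediate. The descent sets then agree. This proves (5).

Let $Z=\#\{i'\in[i,i+L]:W_{i'}\in J\}$. This variable is binomial, with mean $\Lambda\ge L\,\mathbb P(J)\ge c\eta^2$. Averaging (5) over $i'$ and $w'$ and using Cauchy–Schwarz gives
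$$G(i,w)\le9\eta+\frac{\mathbb E[FZ]}{\Lambda}\le9\eta+\sqrt{\varepsilon_0(1+1/\Lambda)}\le9\eta+\frac1{16}<\frac18.\qquad\square$$

**Lemma 7.** Suppose that $N\ge12$, that $\omega^k$ is $(N,c)$-regular, and that $d_N(k)\le\varepsilon_0$. Then, for all $m$ and an absolute constant $C$,
$$\mu_{m,k}(f_{m,k}>5)\le C(m/N)^2.$$

*Proof.* We may assume $m\le N/4$. Regard $g=\min(1,1/f_{N,k})$ as a function of the independent labels $W_1,\dots,W_N$, and take its Hoeffding decomposition. Its mean is $1-d_N(k)\ge9/10$.

Let $I$ be the set of integers in $[N/3,2N/3]$, so $|I|\ge N/4$. Lemma 6 applied to $1-g$ gives $g_{\{i\}}\ge-1/8$ for $i\in I$.

Put $q=m/|I|$. A uniform $m$-subset of $I$ contains a given set $A$ with probability at most $q^{|A|}$. Since $\sum_A\mathbb Eg_A^2\le1$, Markov's inequality provides an $m$-set $S\subset I$ with
$$v:=\sum_{i\in S}\mathbb Eg_{\{i\}}^2\le3q,\qquad\sum_{A\subset S,\ |A|\ge2}\mathbb Eg_A^2\le3q^2.$$

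Write $\mathbb E[g\mid W_S]=\mathbb Eg+\sum_{i\in S}g_{\{i\}}+R$. For independent centred variables bounded below by $-a$, with total variance $v$, Bennett's inequality bounds the probability that their sum is at most $-x$ by $(ev/(ax))^{x/a}$. This and Chebyshev's inequality give
$$\mathbb P\Big(\sum_{i\in S}g_{\{i\}}\le-\tfrac14\Big)\le(32ev)^2,\qquad\mathbb P\big(R\le-\tfrac14\big)\le48q^2.$$
Thus $\mathbb E[g\mid W_S]\ge2/5$ outside an event of probability $\beta=O(q^2)$.

Let $\tau$ be the relative order of the cards in $S$. It is a function of $W_S$. Put $E=\{f_{m,k}>5\}$. Since $g\,\mu_{N,k}\le u_N$,
$$\tfrac25\big(\mu_{m,k}(E)-\beta\big)\le\mathbb E[g\,\mathbf 1_{\tau\in E}]\le u_m(E)\le\tfrac15\mu_{m,k}(E).$$
Hence $\mu_{m,k}(E)\le2\beta$. $\square$

**Lemma 8.** If $a:S_m\to\mathbb R$ has mean zero and depends only on the descent set, then $\|K_m^ja\|_2^2\le2\kappa^j\|a\|_2^2$.

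*Proof.* In (F2), start from the order of a uniform $Y\in[0,1]^m$ and use independent labels $W$. The output $\tau$ is uniform. Let $T$ be the set of positions that share their label with a neighbouring position. Then $\mathbb P(i\in T)\le2\kappa^j$, and $a(\tau)$ is a function of $(W,Y_T)$.

Put $g=K_m^ja$, so that $g(Y)=\mathbb E[a(\tau)\mid Y]$ has mean zero. Its Hoeffding decomposition gives
$$\mathbb E\big[\mathbb E[g\mid W,Y_T]^2\big]=\sum_{A\neq\emptyset}\mathbb P(A\subset T)\|g_A\|_2^2\le2\kappa^j\|g\|_2^2.$$
Therefore $\|g\|_2^2=\mathbb E\big[a(\tau)\,\mathbb E[g\mid W,Y_T]\big]\le\sqrt{2\kappa^j}\,\|a\|_2\|g\|_2$. $\square$

*Proof of Theorem 1.* Let $B\ge1$ be the logarithm on the right of (1) or (2). For (1) take $c=1/2$. For (2) take $c$ from Lemma 5(b). Constants below depend only on $c$. Set
$$N=\lfloor\varepsilon_0^2n/(8B)\rfloor.$$
If $N<12$, then $n\le CB$, and (4) gives $d_n(k+2j)\le\min(1,n^2\kappa^{2j})\le CB\kappa^j$. So assume $N\ge12$.

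Lemma 4 gives $d_N(k)\le\varepsilon_0$, and $h_m(k)\le m/N$ for $m\le N$. The paintbox $\omega^k$ is $(N,c)$-regular by Lemma 5. For (1), this uses $Np_*^k\le\varepsilon_0^2\le\eta/4$, which follows from (4). So Lemma 7 applies.

Let $m\le N$ and $f=f_{m,k}$. Write $f=1+a+a'$, where $a$ is $(f-1)\mathbf 1_{f\le5}$ minus its mean. Since $(f-1)^2\le11(\sqrt f-1)^2$ when $f\le5$,
$$\|a\|_2^2\le11m/N,\qquad\|a'\|_1\le2\mu_{m,k}(f>5)\le C(m/N)^2.$$

Whenever $1+x+y\ge0$, we have
$$(\sqrt{1+x+y}-1)^2\le\min\{(x+y)^2,|x+y|\}\le4x^2+2|y|.$$
Apply this to $f_{m,k+j}=1+K_m^ja+K_m^ja'$. By Lemma 8 and the $L^1$ contractivity of $K_m$,
$$h_m(k+j)\le C\kappa^j\,m/N+C(m/N)^2.$$
This also holds for $m>N$, because $h_m\le2$.

Insert this bound in (3). We have $\sum_wn_w\le n$ and $\sum_w\mathbb E[n_w^2\mathbf 1_{n_w\ge2}]\le2n^2\kappa^j$. Hence
$$d_n(k+2j)^2\le h_n(k+2j)\le C\kappa^j\big(n/N+(n/N)^2\big)\le C\kappa^jB^2.$$
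This proves (1) and (2).

Now take $k=t_n(1-\varepsilon)$. Inequality (2) gives assertion 2. For $n\ge3$, inequalities (1) and (4) give
$$t_n(\varepsilon)-t_n(1-\varepsilon)\le2+\frac{4\log\log n+C_\varepsilon}{\log(1/\kappa)},\qquad t_n(\tfrac12)\ge\frac{\log n-\log(8\log (10n))}{\log(1/p_*)},$$
uniformly in $\Phi$. Since $\kappa\le p_*$, these bounds and the first part of (4) prove assertions 1 and 3. $\square$

## 4. Proof of Theorem 2

**Lemma 9.** For fixed $\Phi$ and $m\ge3$, we have $\bar d_m(k)\asymp(k+1)^b\rho^k$. The upper bound also holds for $m\le2$.

*Proof.* We use the formula [HH, Proposition 3.3]
$$\Phi(M_\alpha)=\sum_{\alpha=\beta_1\cdots\beta_r}\chi(M_{\beta_1})\cdots\chi(M_{\beta_r})\,M_{(|\beta_1|,\dots,|\beta_r|)}.$$
It shows that $\Phi$ is triangular in the monomial basis, with eigenvalues $\prod_i\chi(M_{\alpha_i})$.

For $\ell\ge2$ we have $\chi(M_\ell)=\sum_ao_a^{\ell-1}p_a^\ell$. To see this, note that $\chi(F_\alpha)$ is the probability that independent labels satisfy $W_1\le\dots\le W_\ell$, where a tie must have negative sign at a descent of $\alpha$ and positive sign elsewhere. Now $M_\ell$ is the alternating sum of the $F_\alpha$ over descent sets. In this sum every label sequence containing a strict inequality cancels, and the constant sequences give the formula.

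Let $V$ be the span of the $M_\alpha$ of degree $m$ for which $\alpha$ has a part at least 4, or two parts at least 2. This space is invariant. Its eigenvalues have modulus at most $\max(p_*\lambda_3,\rho^2)<\rho$.

The composition $1^m$ gives the simple eigenvalue 1. For the remaining compositions, modulo $V$,
$$\Phi M_{1^i31^j}\equiv\lambda_3M_{1^i31^j},$$
$$\Phi M_{1^i21^j}\equiv\lambda_2M_{1^i21^j}+\chi(M_{12})M_{1^{i-1}31^j}+\chi(M_{21})M_{1^i31^{j-1}},$$
where terms with a negative exponent are omitted. So $(\Phi-\lambda_2)(\Phi-\lambda_3)=0$ on this subquotient.

The identity $M_1M_2=M_{12}+M_{21}+M_3$ gives $\chi(M_{12})+\chi(M_{21})=\lambda_2-\lambda_3$. Hence the subquotient fails to be diagonalizable exactly when $b=1$. The largest Jordan block with an eigenvalue of modulus $\rho$ therefore has size $b+1$, and the lemma follows. $\square$

*Upper bound.* Put
$$\bar h_n(k)=\max_\alpha H^2(\bar K_n^k(\alpha,\cdot),\bar u_n),\qquad A(k)=\sup_n\bar h_n(k)/n\le2.$$
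Generate $\bar u_n$ from the descents of independent uniform points. Generate $\bar K_n^k(\alpha,\cdot)$ from their $\omega^k$-labels, as in (F2).

Condition on their $\omega$-labels, and split the positions into maximal runs of equal labels. At the boundaries between runs, the descents are determined and agree in the two models. Within different runs they are independent. A run of length $m$ has law $\bar K_m^{k-1}(\alpha',\cdot)$ in one model, where $\alpha'$ is the restriction of $\alpha$, and law $\bar u_m$ in the other. Both descent sets are complemented if the sign is negative. Thus
$$\bar h_n(k)\le\mathbb E\sum_{\text{runs }R}\bar h_{|R|}(k-1).$$

A given position lies in a run of length at least $M$ with probability at most $Mp_*^{M-1}$. Choose $M$ so that this is at most $\rho^2/2$. For $m<M$ use $\bar h_m\le4\,m!\,\bar d_m^{\,2}$ and Lemma 9. We obtain
$$A(k)\le C(k+1)^{2b}\rho^{2k}+\tfrac12\rho^2A(k-1).$$
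By induction, $A(k)\le C'(k+1)^{2b}\rho^{2k}$.

*Lower bound.* Choose a starting state and an event for $\bar K_3^k$ that attain $\bar d_3(k)$. Start $\bar K_n$ with this descent pattern on each of $\lfloor n/3\rfloor$ disjoint triples of consecutive positions. The patterns on these triples are i.i.d., both at time $k$ and at stationarity. Counting occurrences of the event and using Hoeffding's inequality gives
$$1-\bar d_n(k)\le2\exp\big(-\lfloor n/3\rfloor\,\bar d_3(k)^2/2\big).$$

With $x=n(k+1)^{2b}\rho^{2k}$, we have shown that $1-2e^{-cx}\le\bar d_n(k)\le C\sqrt x$ for $n\ge3$. Theorem 2 follows. $\square$

**Example.** The endomorphism $\vartheta_{3/2}$ corresponds to a decreasing interval of length $1/3$ followed by an increasing interval of length $2/3$. Here $\lambda_2=\lambda_3=1/3$ and $\chi(M_{12})=\chi(F_{12})-\chi(F_{111})=1/9$. So
$$\bar t_n(\varepsilon)=\tfrac12\log_3n+\log_3\log n+O(1).$$
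In particular $\vartheta_{3/2}$ is not diagonalizable in degrees $n\ge3$. Thus $r=3/2$ is an exception to the diagonalizability statement in Proposition 8.1 of the arXiv version of [HH].

## 5. Proof of Theorem 3

The upper bound uses a truncated second moment, as in Sellke [S]. The lower bound is a weighted form of Lalley's cold-spot test [L], applied to triples. To capture the cancellation between opposite signs, we stop subdividing when the piles have bounded size and apply Lemma 9 inside each pile.

### 5.1 Setup

Take $k=\lfloor\gamma\log n\rfloor$ with $\gamma>\Gamma_*$, and let $n$ be large. Rescale $(0,1)$ to $(0,n)$, so that the cell of a word $y$ has length $N_y=np_y$.

For $0<x\le n$, let $\mathcal P(x)$ be the partition into maximal cells of length at most $x$. Its cells satisfy
$$N_y\asymp x,\qquad|y|\le\Gamma_*\log(n/x)+1. \tag{6}$$
For each $t$, the quantity
$$A_t(y)=N_y^t\,\phi(t)^{k-|y|}$$
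is additive when a cell is subdivided.

Fix a small $\delta>0$. Constants may depend on $\omega$, $\gamma$ and $\delta$. Call the cells of $\mathcal P(n^{-\delta})$ *fine*, and put $r_y=\rho^{k-|y|}$ for a fine cell $y$. By (6), if $\delta$ is small enough then $|y|\le k$ and $r_y\le n^{-2\delta}$.

Let $U_1<\dots<U_n$ be the order statistics of $n$ uniform points of $(0,n)$. Let $B_y$ be the block of indices $i$ for which $U_i$ lies in the fine cell $y$, and put $n_y=|B_y|$. With $L=\lceil2/\delta\rceil$, the event $\mathcal G=\{\max_yn_y\le L\}$ fails with probability at most $\sum_yN_y^{L+1}\le1/n$.

By (F3), the density of the deck given $\mathbf n=(n_y)$ is
$$f_{\mathbf n}=\prod_y(1+g_y).$$
Here $g_y$ is a mean-zero function of the descents inside $B_y$, and it vanishes if $n_y\le1$. Since $\mu_{m,j}(\sigma)=\bar K_m^j(D(\sigma),(m))$, Lemma 9 shows that on $\mathcal G$,
$$\|g_y\|_\infty\le Ckr_y\le1. \tag{7}$$

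### 5.2 Proof of (a)

Let $\gamma>\max(\Gamma(s),\Gamma_*)$ and $\theta=\theta(s)$. Put $\tilde f=\mathbb E[f_{\mathbf n}\mathbf 1_{\mathcal G}]$. Since $\|f_{n,k}-\tilde f\|_1=o(1)$, it suffices to prove $\int\tilde f^2\le1+o(1)$.

Take two independent configurations $\mathbf n,\mathbf n'$, both in $\mathcal G$. Join a block of one to a block of the other when they share an index. This graph has degrees at most $L$.

Expand $\int f_{\mathbf n}f_{\mathbf n'}$ as a sum over sets of blocks. A term vanishes if its induced subgraph has an isolated vertex. Otherwise choose a maximal matching in that subgraph. By (7), the term is at most the product of the sup norms over the matched blocks. Every unmatched block of the set is adjacent to a matched block, so a matching with $j$ edges arises from at most $4^{Lj}$ sets.

Let $V$ equal $r_y$ on the fine cell $y$, and vanish outside $(0,n)$. Summing over matchings gives
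$$\int f_{\mathbf n}f_{\mathbf n'}\le\exp\Big(Ck^2\sum_{i=1}^nV(U_i)V(U_i')\Big). \tag{8}$$
We show that the right side has expectation $1+o(1)$. By Cauchy–Schwarz we may treat the two halves of the sum separately, with $C$ doubled. The second half is handled in the same way as the first after reflecting $(0,n)$. So consider only $i\le m=\lceil n/2\rceil$.

Let $(S_i)$ and $(S_i')$ be the arrival times of independent Poisson processes of rate one. The density of $(U_1,\dots,U_m)$ with respect to $(S_1,\dots,S_m)$ is
$$\mathbf 1_{S_m<n}\,\frac{\mathbb P(\operatorname{Poi}(n-S_m)=n-m)}{\mathbb P(\operatorname{Poi}(n)=n)}=O(1).$$
The exponential minus 1 is nonnegative, so we may replace $U,U'$ by $S,S'$.

Use $e^x\le1+2x$ on $[0,1]$ for each factor, expand the product, and apply the Markov property and Cauchy–Schwarz. This is Khasminskii's argument. It bounds the expectation by
$$\sum_{j\ge0}(Ck^2Q)^j,\qquad Q=\sup_x\sum_{i=1}^m\big(\mathbb EV(x+S_i)\big)^2.$$
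It remains to show that $Q$ is at most a negative power of $n$.

Fix $x$ and a power of two $\ell\le n$, and consider $\ell\le i<2\ell$. The density of $S_i$ is $O(\ell^{-1/2})$, and $|S_i-i|\le\sqrt\ell\log^2n$ outside an event of probability at most $n^{-2}$. For $z\in\mathcal P(\sqrt\ell)$, additivity and $s\le3$ give
$$\int_zV=\sum_{\text{fine }y\subset z}N_yr_y\le Cn^{2\delta}A_s(z).$$
Therefore
$$\mathbb EV(x+S_i)\le n^{-2}+Cn^{2\delta}\ell^{-1/2}\sum_zA_s(z),$$
where the sum is over the $O(\log^2n)$ cells $z$ within distance $\sqrt\ell\log^2n$ of $x+i$.

Each $z$ occurs for $O(\sqrt\ell\log^2n)$ values of $i$. All the cells $z$ that occur lie in $O(\log^2n)$ cells $v\in\mathcal P(\ell)$. For each such $v$, the identity $\phi(\theta)=\rho^2$, additivity and (6) give
$$\sum_{z\subset v}A_s(z)^2\asymp\ell^{s-\theta/2}A_\theta(v)\le C\ell^{s+\theta/2}\rho^{2(k-\Gamma_*\log(n/\ell))}.$$
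By the definition of $\Gamma(s)$, we have $\ell^{s+\theta/2-1/2}=\rho^{-2\Gamma(s)\log\ell}$. Cauchy–Schwarz now gives
$$\sum_{\ell\le i<2\ell}\big(\mathbb EV(x+S_i)\big)^2\le Cn^{-3}+Cn^{4\delta}(\log n)^6\,\rho^{\,2(k-\Gamma_*\log(n/\ell)-\Gamma(s)\log\ell)}.$$
The last factor is $O(n^{-c})$, with $c>0$ independent of $\ell$ and $\delta$. Choose $\delta<c/5$ and sum over the $O(\log n)$ values of $\ell$. This proves (a). $\square$

### 5.3 Proof of (b)

Here $\rho=\lambda_3$ and $s=3$. The upper bound is (a), and the lower bound $\Gamma_*$ follows from (4). It remains to show that $d_n(k)\to1$ when $\Gamma_*<\gamma<\Gamma(3)$. We distinguish a vector $Y$ with density $f_{n,k}$ from a uniform vector.

**A local statistic.** Let $\xi(Y_1,Y_2,Y_3)$ be the indicator that the triple is monotone, minus $1/3$. Let $\zeta$ be its top Hoeffding component. Then $\zeta$ is bounded, is invariant under $Y\mapsto1-Y$, and integrates to zero in each variable. It is nonzero, because the third mixed difference of $\xi$ over $Y_1,Y_3\in\{0.1,0.5\}$ and $Y_2\in\{0.3,0.7\}$ is nonzero, and stays so under small perturbations. Put $\zeta_i=\zeta(Y_i,Y_{i+1},Y_{i+2})$.

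On $\mathcal G$, expand $\mathbb E[\zeta_i\mid\mathbf n]$ over the at most three blocks meeting $\{i,i+1,i+2\}$.

* A linear term $\int\zeta_ig_y$ vanishes unless $B_y$ contains the whole triple.
* If $B_y$ equals the triple, the linear term is $3\|\zeta\|_2^2\,r_y$. Indeed, the identity $F_3+F_{111}=\frac13M_1^3+\frac23M_3$ gives $\int g_y\xi=\frac23r_y$. The part of $g_y$ invariant under $Y\mapsto1-Y$ is a multiple of $\xi$. Since $\int\xi^2=\frac29$, that part is $3r_y\xi$.
* If $n_y\ge4$, the linear term is $O(kr_y)$, by (7).
* The nonlinear terms are $O\big(k^2\sum r_y^2\mathbf 1_{n_y\ge2}\big)$, summed over these blocks.

**The weights.** Split the line into consecutive intervals $J_l$ of length $\Delta=\sqrt n\log n$. Let $J_{l(y)}$ contain the left endpoint of the fine cell $y$. Define
$$m_l=\sum_{y:\,l(y)=l}A_3(y),\qquad\hat m_l=\sum_{|l'-l|\le2}m_{l'},\qquad\Sigma=\sum_lm_l^2.$$
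Each cell of $\mathcal P(\sqrt n)$ meets at most two of the $J_l$. So, with $\theta=\theta(3)$,
$$\Sigma\ge\tfrac12\sum_{z\in\mathcal P(\sqrt n)}A_3(z)^2\asymp n^{3-\theta/2}\sum_zA_\theta(z)=n^{3+\theta/2}\rho^{2k}.$$
Since $\gamma<\Gamma(3)$, it follows that $\Sigma/\Delta\to\infty$.

For $i\in J_l$ put $w_i=m_{l-1}+m_l+m_{l+1}$, and let $T=\sum_{i=1}^{n-2}w_i\zeta_i$. Then $\sum w_i^2\le C\Delta\Sigma=o(\Sigma^2)$. The $\zeta_i$ have bounded range of dependence, both under the uniform law and given any $\mathbf n\in\mathcal G$. So $T$ has variance $o(\Sigma^2)$ in both cases. Under the uniform law its mean is zero.

**The mean under the shuffle.** We have $\max_i|U_i-i|=O(\sqrt n)$ in probability. So with probability $1-o(1)$, the event $\mathcal G$ holds and every block lies within $\Delta/2$ of the left endpoint of its cell. In that case $m_{l(y)}\le w_i\le\hat m_{l(y)}$ whenever the $i$th triple meets $B_y$. The expansion above then gives
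$$\mathbb E[T\mid\mathbf n]\ge3\|\zeta\|_2^2\,Z-C\mathcal E,$$
where
$$Z=\sum_ym_{l(y)}r_y\binom{n_y}3,\qquad\mathcal E=\sum_y\hat m_{l(y)}\big(kr_y\mathbf 1_{n_y\ge4}+k^2r_y^2\mathbf 1_{n_y\ge2}\big).$$

Since $\mathbb E\binom{n_y}3\asymp N_y^3$, we have $\mathbb EZ\asymp\Sigma$. Increasing functions of distinct multinomial counts are negatively correlated, and $\mathbb E\binom{n_y}3^2\le CN_y^3$. Hence
$$\operatorname{Var}Z\le C\sum_lm_l^3\le C\Sigma^{3/2}=o(\Sigma^2).$$
Finally, $\mathbb P(n_y\ge j)\le N_y^j$, $N_y\asymp n^{-\delta}$ and $r_y\le n^{-2\delta}$. So
$$\mathbb E\mathcal E\le Ck^2n^{-\delta}\sum_l\hat m_lm_l=o(\Sigma).$$

Thus, for some $c>0$, we have $T\ge c\Sigma$ with probability tending to 1 under the shuffle. Under the uniform law, $T/\Sigma\to0$ in probability. This proves (b). $\square$

### 5.4 Proof of (c)

Assume $p\ge q$. Then $|\lambda_2|=p-q$ and $\lambda_3=1-3pq$, so (b) applies when $p\le2/3$.

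For $p>2/3$ we show that $\Gamma(s)$ and $\Gamma(3)$ are both at most $\Gamma_*$. The result then follows from (a) and (4).

Put $x=q/p$, so that $\phi(t)=p^t(1+x^t)$. The inequality $\Gamma(t)\le\Gamma_*$ is equivalent to
$$(1+x^t)^2(1+x^{\theta(t)})\le1+x. \tag{9}$$
Cauchy–Schwarz gives $\phi(t)^2\le\phi(2t-1)$, so $\theta(t)\ge2t-1$. For fixed exponents, the left side of (9) is convex in $x$ and equals 1 at $x=0$. Also
$$(1+3^{-2})^2(1+3^{-3})<\tfrac43,\qquad(1+2^{-5/2})^2(1+2^{-4})<\tfrac32.$$
So (9) holds when $t\ge2$ and $p\ge3/4$, and also when $t\ge5/2$ and $p\ge2/3$.

It remains to check that $s\ge5/2$ for $2/3\le p\le3/4$. On this interval the function $p^{5/2}+(1-p)^{5/2}-(2p-1)$ is decreasing. Its value at $3/4$ is $(9\sqrt3-15)/32>0$. Hence $\phi(5/2)>\rho$, as required. $\square$
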